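\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kD}{k_{\mathrm D}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Terahertz dielectric response of glasses with correlated charge and shear disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuum descriptions of terahertz absorption in glasses average the charge coupling and the elastic disorder separately. We remove this factorization and obtain the dielectric function for an arbitrary dependence of the local coupling strength on the local shear modulus. Near the rigidity threshold, soft polar regions give a closed-form crossover from resonant to relaxational response and a linear infrared coupling coefficient, whereas the factorized closure gives a constant one. Inequalities that require no effective-medium approximation fix the coefficient of the linear law on a logarithmic frequency average.
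\end{abstract}

\maketitle

\section{Introduction}

The vibrational density of states (VDOS) $g(\omega)$ of a glass exceeds the Debye level in the terahertz (THz) range. This boson peak (BP) leaves a characteristic trace in the dielectric function $\varepsilon(\omega)$, which looks resonant below the peak and relaxational above it. In many glasses the infrared (IR) coupling coefficient $C_{\rm IR}=\alpha/g$, where $\alpha$ is the absorption coefficient, also grows almost linearly with frequency~\cite{Mori2026,Kabeya2016}. The Raman coupling behaves similarly~\cite{Surovtsev2002}.

Several theories address these observations. Following work on charge disorder in lattices~\cite{Schlomann1964}, Taraskin \textit{et al.} derived $C_{\rm IR}=A+B\omega^2$ for weakly damped sound waves~\cite{Taraskin2006}. A linear Raman coupling was obtained from a model of quasilocalized vibrations~\cite{Novikov1995}. Schmid and Schirmacher combined random elasto-optic constants with the averaged strain response of heterogeneous elasticity theory (HET)~\cite{Schmid2008}, and HET-motivated oscillator line shapes have recently been fitted to THz spectra~\cite{Li2026}. The closest work to ours is that of Mori \textit{et al.}~\cite{Mori2026}. They coupled a charge spectrum $\Delta q(k)$ to the complex shear modulus $G(\omega)$ of the coherent potential approximation (CPA)~\cite{Kohler2013,Kyotani2025} and reproduced the spectra of glycerol glass.

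That model leaves two questions. Its closure is factorized, and its authors explicitly leave aside the correlations between charge coupling and mechanical disorder. In addition, the near-linear $C_{\rm IR}$ is a numerical finding for one set of parameters, so it is not known whether a true linear law exists. A natural place to look for one is near the rigidity threshold. There the BP frequency separates from the microscopic scale~\cite{Wyart2010,During2013,DeGiuli2014}, a regime recently connected to network and packing-type glasses~\cite{Mizuno2026}.

In this work we answer both questions within a model of statistically independent cells. We first derive a non-factorized $\varepsilon(\omega)$, using no approximation beyond the CPA that already defines $G(\omega)$. It contains the formula of Ref.~\cite{Mori2026} and shows exactly when factorization fails. We then solve its rigidity-threshold limit and find a linear $C_{\rm IR}$ with an explicit scaling function. Finally, we prove bounds on the loss that hold without the CPA and give the same coefficient. All results are analytical, and no fit to data is attempted.

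\section{Continuum model}

\subsection{Cell variables and the electric force}

Consider a periodic volume $V$ with mass density $\rho$ and uniform bulk modulus $K>0$. The displacement $\mathbf u$ contains the $N_k$ wave vectors with $k<\kD$. A cubic grid of spacing less than $\pi/\kD$ divides the volume into $N_c$ cells of volume $v$, with centers $\mathbf r_j$ and shear moduli $G_j\ge0$.

Let $B_j\mathbf u$ be $\sqrt{2v}$ times the five orthonormal components of the traceless strain at $\mathbf r_j$. The stiffness operator is
\begin{equation}
H=H_K+\sum_jG_jB_j^{T}B_j,\qquad H_K=-K\nabla\nabla\cdot{}.
\end{equation}
The grid sums products of two such fields exactly. Hence $S=\sum_jB_j^TB_j$ has eigenvalue $k^2$ on transverse waves and $4k^2/3$ on longitudinal waves. We write $\eta=N_k/(5N_c)$.

A uniform field $E\hat{\mathbf e}$ exerts the force density $E\sum_j\mathbf f_j$, where
\begin{equation}
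\mathbf f_j=\xi_j\mathbf a_j+\sqrt v\,B_j^T\mathbf h_j .
\label{eq:force}
\end{equation}
The pattern $\mathbf a_j$ has Fourier components $(v/N_k)^{1/2}\Delta q(k)e^{-i\mathbf k\cdot\mathbf r_j}\hat{\mathbf e}$, with $\Delta q$ real and bounded. This is the coupling of Ref.~\cite{Mori2026}.

The five-vector $\mathbf h_j$ specifies the dipole that the cell acquires along $\hat{\mathbf e}$ when it is sheared. Such local piezoelectricity vanishes on average in a glass but is present in individual regions~\cite{Lubchenko2006}. A neutral bond whose dipole changes on stretching is an example.

The triples $(G_j,\xi_j,\mathbf h_j)$ are independent and identically distributed, and $G_j$ has distribution $P$. An overbar denotes the disorder average. At fixed $G_j$ we take $\xi_j$, $\mathbf h_j$, and $\xi_j\mathbf h_j$ to have zero mean, and we set
\begin{equation}
\overline{\xi_j^2}=1,\qquad
\overline{\mathbf h_j\mathbf h_j^T}\Big|_{G_j=\gamma}=\frac{w(\gamma)}5\,\mathbb{I}.
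\end{equation}
The conditions involving $\mathbf h_j$ follow from isotropic, inversion-symmetric statistics after averaging over $\hat{\mathbf e}$. The zero conditional mean of $\xi_j$ is an assumption. The strengths of both couplings may depend on $G_j$ in any way. The correlation that will matter is contained in the measure
\begin{equation}
d\mu(\gamma)=w(\gamma)\,dP(\gamma),
\end{equation}
which gives the piezoelectric strength carried by cells of modulus $\gamma$.

\subsection{Equation of motion and exact response}

The displacement obeys $(H-\rho\omega^2)\mathbf u=E\sum_j\mathbf f_j$, and the polarization is $V^{-1}\sum_j\mathbf f_j^T\mathbf u$. As in Ref.~\cite{Mori2026}, long-range dipolar forces are not treated separately from the moduli. The two terms of Eq.~\eqref{eq:force} contribute additively:
\begin{equation}
\varepsilon(\omega)=\varepsilon_\infty+[\chi_q(\omega)+\chi_h(\omega)]/\varepsilon_0 .
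\end{equation}

Let $H^{(j)}$ be $H$ with $G_j$ set to zero. The stiffness that the rest of the glass presents to cell $j$ is the $5\times5$ matrix
\begin{equation}
Y_j(\omega)=\bigl[B_j(H^{(j)}-\rho\omega^2)^{-1}B_j^T\bigr]^{-1},
\end{equation}
which we call the cavity stiffness. Appendix~\ref{app:cavity} shows that, without approximation,
\begin{equation}
\chi_h(\omega)=\left\langle\int\frac{d\mu(\gamma)}{\gamma+y}\right\rangle_y .
\label{eq:exact}
\end{equation}
The brackets average over the disorder and over the five eigenvalues $y$ of $Y_j(\omega)$. If $\mu$ has a density $m(\gamma)\le m_{\max}$, the loss has the exact ceiling
\begin{equation}
0\le\chi_h''(\omega)\le\pi m_{\max}.
\label{eq:ceiling}
\end{equation}
This is an application of Wegner's spectral-averaging argument~\cite{Wegner1981}.

\subsection{Effective-medium dielectric function}

The CPA replaces every cell but one by a medium with shear modulus $G(\omega)$ and longitudinal modulus $M=K+4G/3$. For $V\to\infty$, the local shear compliance of this medium is
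\begin{equation}
\lambda=\eta\int_0^{\kD}\!\left[\frac{2k^2}{Gk^2-\rho\omega^2}+\frac{4k^2/3}{Mk^2-\rho\omega^2}\right]\frac{3k^2dk}{\kD^3}.
\label{eq:lambda}
\end{equation}
The cavity stiffness becomes a scalar $Y(\omega)$, and self-consistency requires
\begin{equation}
\int\frac{dP(\gamma)}{\gamma+Y}=\lambda,\qquad Y=\frac1\lambda-G .
\label{eq:cpa}
\end{equation}
These are the HET-CPA equations~\cite{Kohler2013}. The constant $\eta$ is customarily treated as a parameter in them, and we allow $0<\eta\le1/3$. A separate coarse-graining cutoff, as used in Ref.~\cite{Mori2026}, changes only $\lambda$.

Keeping the variables of the singled-out cell unaveraged until the last step (Appendix~\ref{app:closure}) gives
\begin{equation}
\varepsilon(\omega)=\varepsilon_\infty+\frac{\chi_q(\omega)}{\varepsilon_0}
+\frac1{\varepsilon_0}\int\frac{w(\gamma)\,dP(\gamma)}{\gamma+Y(\omega)},
\label{eq:main}
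\end{equation}
with
\begin{equation}
\chi_q=\int_0^{\kD}\!\left[\frac{2\Delta q^2/3}{Gk^2-\rho\omega^2}+\frac{\Delta q^2/3}{Mk^2-\rho\omega^2}\right]\frac{3k^2dk}{\kD^3}.
\label{eq:chiq}
\end{equation}
Equation~\eqref{eq:main} is the non-factorized dielectric function. It needs no mechanical input beyond that used to compute $G(\omega)$.

Equation~\eqref{eq:chiq} is the formula of Mori \textit{et al.} A parity selection rule makes it hold within the CPA however strongly $\xi_j^2$ depends on $G_j$. For their coupling, the factorization is therefore justified.

The piezoelectric term behaves differently. Factorizing it would give $\bar w\lambda$, where $\bar w=\int w\,dP$, and the error is
\begin{equation}
\chi_h-\bar w\lambda=\int\frac{[w(\gamma)-\bar w]\,dP(\gamma)}{\gamma+Y(\omega)} .
\end{equation}
A Stieltjes transform determines its measure. The error thus vanishes at all frequencies if and only if $w$ is constant for $P$-almost every $\gamma$.

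\section{Application to a marginally rigid glass}
\label{sec:marginal}

Suppose that a fraction $1-p$ of the cells offers no resistance to shear. The remaining cells have a Lipschitz probability density $P_1(\gamma)$ on $[0,G_m]$. Counting $5pN_c$ shear constraints against $2N_k$ transverse degrees of freedom gives the threshold $p_c=2\eta$. We write $\delta p=p-p_c$ and $r=(1-p_c)/p_c$.

For small $\delta p>0$, define the scales $Y_*$ and $\omega_*$ by
\begin{equation}
\begin{gathered}
b(Y)=p\int_0^{G_m}\frac{P_1(\gamma)\,d\gamma}{\gamma+Y}+\frac{2p_c}{3rK},\\
2Y_*b(Y_*)=\delta p,\qquad
\omega_*^2=\frac{\kD^2Y_*\,\delta p}{6(1-p_c)\rho}.
\end{gathered}
\label{eq:scales}
\end{equation}
We take $\delta p\to0$ at fixed $x=\omega/\omega_*\ne1$. Appendix~\ref{app:scaling} shows that
\begin{equation}
\frac{Y}{Y_*},\ \frac{rG}{Y_*}\ \longrightarrow\ f(x)=1+\sqrt{1-x^2}.
\label{eq:f}
\end{equation}
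For $x>1$ we have $f=xe^{-i\theta}$ with $\theta=\arccos(1/x)$, and the VDOS rises to a plateau:
\begin{equation}
g\simeq g_p\sqrt{1-x^{-2}},\qquad g_p=\frac{\delta p}{3\pi\eta\,\omega_*}.
\label{eq:vdos}
\end{equation}
These mechanical forms are known for spring networks~\cite{Wyart2010,During2013,DeGiuli2014}. Our concern is their dielectric consequences.

Assume that the piezoelectric strength resides on the load-bearing cells and extends down to the softest of them:
\begin{equation}
d\mu=m(\gamma)\,d\gamma,\qquad m\ \text{Lipschitz},\qquad m(0)>0 .
\label{eq:soft}
\end{equation}
A fixed coupling strength on cells with a uniform or truncated Gaussian $P_1$ satisfies this condition. No exponent has to be tuned. The last term of Eq.~\eqref{eq:main} then gives
\begin{equation}
\chi_h(\omega)=\chi_*-m(0)\ln\!\left[1+\sqrt{1-x^2}\right]+o(1),
\label{eq:log}
\end{equation}
where $\chi_*=\int d\mu/(\gamma+Y_*)$ is real.

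This one function contains both sides of the observed crossover. Below $\omega_*$ the real part rises by $m(0)\ln2$ toward a maximum, as it does below a resonance. Above $\omega_*$,
\begin{equation}
\chi_h'=\chi_*-m(0)\ln x,\qquad \chi_h''=m(0)\arccos(1/x).
\end{equation}
The permittivity now falls, while the loss saturates at $\pi m(0)/2$.

The relaxational appearance has a simple cause. For $x\gg1$, $Y\simeq-i\omega\zeta$ with $\zeta=Y_*/\omega_*$, so the harmonic surroundings act on a cell as a dashpot. Each cell contributes a Debye term $w/(\gamma-i\omega\zeta)$ with relaxation time $\zeta/\gamma$. Condition~\eqref{eq:soft} spreads the dielectric strength uniformly over the logarithm of this time, which is the classical condition for constant loss~\cite{Gevers1946}.

We now use $\alpha=\omega\varepsilon''/(cn')$, where $c$ is the speed of light and $n'$ the refractive index. For any $\mu$, the piezoelectric contribution to the coupling is
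\begin{equation}
c\varepsilon_0n'C_{\rm IR}\simeq\frac{\omega_*}{g_p}\,x^2Y_*\int\frac{d\mu(\gamma)}{|\gamma+Y_*f(x)|^2}.
\label{eq:kernel}
\end{equation}
Under condition~\eqref{eq:soft} this becomes
\begin{equation}
\begin{gathered}
c\varepsilon_0n'C_{\rm IR}\simeq\frac{m(0)\,\omega_*}{g_p}\,\mathcal C(x),\\
\mathcal C(x)=
\begin{cases}
1-\sqrt{1-x^2},&x<1,\\[3pt]
\dfrac{x^2\arccos(1/x)}{\sqrt{x^2-1}},&x>1 .
\end{cases}
\end{gathered}
\label{eq:linear}
\end{equation}
The coupling is quadratic for $x\ll1$ and asymptotically linear, $\mathcal C=\pi x/2-1+O(1/x)$, for $x\gg1$. It is already close to a straight line at the BP. Over the entire range $x>1$ its slope increases monotonically, and only from $4/3$ to $\pi/2$.

The approach to this limit can be slow. When $P_1(0)>0$, the leading relative correction is of order $P_1(0)/b(Y_*)$, which decreases only logarithmically with $\delta p$. It is small when the softest cells supply a small part of the compliance $b$.

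The factorized expression cannot produce Eq.~\eqref{eq:linear}. For $x>1$ and any fixed bounded spectrum, Eq.~\eqref{eq:chiq} reduces to
\begin{equation}
\chi_q\simeq\frac{Q}{G(\omega)},\qquad Q=\frac2{\kD^3}\int_0^{\kD}\Delta q(k)^2dk .
\label{eq:Q}
\end{equation}
Since $g\propto\omega\Imag(1/G)$, the resulting $n'C_{\rm IR}$ is constant. The near-linear range found in Ref.~\cite{Mori2026} therefore does not survive this limit.

Factorizing the piezoelectric term also gives a constant coupling. Its loss $\bar w\Imag\lambda$ moreover diverges as $1/Y_*$, violating the exact ceiling~\eqref{eq:ceiling} by an unbounded factor.

\section{Loss plateau beyond the effective medium}
\label{sec:bounds}

The coefficient of the linear law can be fixed without the CPA. We keep the distributions of Sec.~\ref{sec:marginal}, including condition~\eqref{eq:soft}, but allow any $0<p<1$ and any finite volume. The only spectral input is the smoothed fraction of modes below a frequency $s$,
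\begin{equation}
I(s)=\int_0^\infty\frac{s^2g(\omega)}{\omega^2+s^2}\,d\omega,
\end{equation}
where $g$ is the exact averaged VDOS, including any zero modes.

Define $\Omega^2=G_m\kD^2/\rho$ and $D=\int_0^{G_m}|m(\gamma)-m(0)|\,d\gamma/\gamma$. Appendix~\ref{app:bounds} proves that, for every $s>0$,
\begin{equation}
\begin{aligned}
\chi_h(is)&\ge m(0)\ln\frac{p}{\delta p+3\eta I(s)}-D,\\
\chi_h(is)&\le m(0)\ln\!\left[1+\frac{4\eta\,\Omega^2I(s)}{(1-p)s^2}\right]+D .
\end{aligned}
\label{eq:sandwich}
\end{equation}
The lower bound follows from constraint counting. The upper bound expresses that a cavity can be very soft only if there are enough soft modes.

The two bounds have the same leading term when $I(s)$ is of order $s$, as it is on a VDOS plateau. Specifically, suppose that for some constant $a$,
\begin{equation}
I(s)\le as/\Omega,\qquad \delta p\le as/\Omega
\label{eq:hyp}
\end{equation}
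at two frequencies $s=\omega_1$ and $s=\omega_2$, with $\omega_1<\omega_2\le\Omega$. Then
\begin{multline}
\left|\frac2\pi\int_{\omega_1}^{\omega_2}\chi_h''\,\frac{d\omega}\omega-m(0)\ln\frac{\omega_2}{\omega_1}\right|\\
\le m(0)W+2D+2m_{\max}\ln2,
\label{eq:plateau}
\end{multline}
where
\begin{equation}
W=\ln\!\left[\frac{(1+3\eta)a}{p}\left(1+\frac{4\eta a}{1-p}\right)\right].
\end{equation}

The right-hand side of Eq.~\eqref{eq:plateau} does not depend on the width of the window or on the volume. The logarithmic average of the loss is therefore $\pi m(0)/2$, with an error of order $1/\ln(\omega_2/\omega_1)$. Where $g$ has a plateau $g_p$, the same average of $n'C_{\rm IR}/\omega$ is $\pi m(0)/(2c\varepsilon_0g_p)$. This is the large-$x$ coefficient of Eq.~\eqref{eq:linear}.

Equation~\eqref{eq:plateau} controls an average, not the pointwise line shape. Its hypothesis is a condition on the VDOS, and residual floppy modes limit the window from below. We have not proved that the continuum model satisfies Eq.~\eqref{eq:hyp} over arbitrarily wide windows. Appendix~\ref{app:lattice} gives a three-dimensional lattice for which the linear law holds in the dilute limit, with neither this hypothesis nor the CPA.

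\section{Relation to the Taraskin form and to glycerol}

Equation~\eqref{eq:kernel} assigns each frequency dependence to a part of $\mu$. A weight $\mu_0$ on cells of zero modulus gives a constant for $x>1$, because $|f|=x$ there. A stiff part $\mu_{\rm s}$ with $\int d\mu_{\rm s}/\gamma^2<\infty$ gives $\omega^2$. Adding the leading term of each contribution, including Eq.~\eqref{eq:Q}, we find for $x>1$
\begin{multline}
c\varepsilon_0n'C_{\rm IR}\simeq\frac{\omega_*}{g_p}\biggl[\frac{\mu_0+rQ}{Y_*}+m(0)\,\mathcal C(x)\\
+x^2Y_*\int\frac{d\mu_{\rm s}}{\gamma^2}\biggr].
\end{multline}
The first and last terms have the form $A+B\omega^2$, which thus reappears outside the weak-damping regime of Ref.~\cite{Taraskin2006}. The middle term is absent from that form.

The linear term exceeds the constant only for $x\gtrsim(\mu_0+rQ)/[m(0)Y_*]$. A clean linear law therefore requires polar activity that is concentrated on load-bearing elements.

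The scaling function also separates the IR and neutron BP positions. For constant $n'$, the reduced VDOS $g/\omega^2$ peaks at $x=\sqrt{3/2}$. The reduced absorption $\alpha/\omega^2\propto\theta\cos\theta$ peaks at $\theta\tan\theta=1$, or $x\simeq1.53$. The ratio of the two positions is $1.25$, with no adjustable parameter. A constant coupling gives $1$, and a quadratic coupling gives no peak.

Reference~\cite{Mori2026} reports a ratio of $1.40$ for glycerol, together with a bump in $\varepsilon'$ near the BP. The resemblance is only qualitative. The log-normal distribution used there has no density at zero modulus and does not meet the assumptions of Sec.~\ref{sec:marginal}.

The general formula~\eqref{eq:main} does apply to that distribution. Let $\ln G_j$ have variance $\sigma^2$, and take $w\propto\gamma^\beta$. This weighting shifts the mean of $\ln\gamma$ by $\beta\sigma^2$, so
\begin{equation}
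\chi_h=\bar w\int\frac{dP(\gamma)}{e^{\beta\sigma^2}\gamma+Y(\omega)} .
\end{equation}
At low frequency $Y$ is nearly real and positive. The ratio of the true loss to the factorized loss then lies between $1$ and $e^{-2\beta\sigma^2}$, and it approaches the latter for a soft cavity. For $\sigma^2=0.587$~\cite{Mori2026} and $\beta=-1$, this limiting factor is about $3.2$.

\section{Conclusions}

The factorization of charge and shear disorder can be removed within the approximation that already determines $G(\omega)$. In the model considered here, the correlations enter only through local piezoelectricity, as a Stieltjes transform evaluated at the cavity stiffness. Near the rigidity threshold, soft polar cells yield the resonant-to-relaxational crossover and a linear $C_{\rm IR}$ in closed form. Exact inequalities confirm the coefficient on a logarithmic average over a wide VDOS plateau. Whether this mechanism dominates in a particular glass depends on $m(0)$, which could be obtained from the joint statistics of local stiffnesses and effective charges.

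\appendix

\section{Cavity representation and loss ceiling}
\label{app:cavity}

Let $R=(H-\rho\omega^2)^{-1}$, with $\omega^2\notin[0,\infty)$. The susceptibility is $V^{-1}\sum_{jl}\overline{\mathbf f_j^TR\,\mathbf f_l}$, and $R$ depends only on the moduli. At fixed moduli, the terms with $j\ne l$ and the mixed $\xi_j\mathbf h_j$ terms average to zero. Hence
\begin{equation}
\chi_h=\overline{\tfrac15w(G_j)\operatorname{tr}(B_jRB_j^T)} .
\end{equation}

The matrix $B_j$ has rank five, since the strain at a point can be chosen freely. Thus $\Gamma=B_j(H^{(j)}-\rho\omega^2)^{-1}B_j^T$ is positive definite for $\omega^2<0$, and it has a positive-definite imaginary part for $\Imag\omega^2>0$. In both cases it is invertible.

The resolvent identity gives $B_jRB_j^T=\Gamma-G_j\Gamma B_jRB_j^T$, that is,
\begin{equation}
B_jRB_j^T=(G_j+Y_j)^{-1}.
\label{eq:woodbury}
\end{equation}
Because $Y_j$ is independent of $G_j$, Eq.~\eqref{eq:exact} follows.

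For $\Imag\omega^2>0$, every eigenvalue $y$ has $\Imag y<0$. The function $\Imag(\gamma+y)^{-1}$ is then positive and has integral $\pi$ over the real $\gamma$ axis. This proves Eq.~\eqref{eq:ceiling}. It also shows that the averaged spectral measure of $\chi_h$ has a bounded density, so the dispersion relation used in Appendix~\ref{app:bounds} has no singular part.

\section{Single-cell closure and selection rule}
\label{app:closure}

We use the conditional form of the CPA familiar from alloy theory~\cite{Elliott1974}. Let $R_0$ be the resolvent of the effective medium. Isotropy gives $B_jR_0B_j^T=\lambda\mathbb I$. Its trace is $\Tr(R_0S)/N_c$, which yields Eq.~\eqref{eq:lambda}.

With cell $j$ restored to its actual modulus, the resolvent is
\begin{equation}
R_0+t_jR_0B_j^TB_jR_0,\qquad t_j=-\frac{G_j-G}{1+(G_j-G)\lambda}.
\end{equation}
Since $\lambda+\lambda^2t_j=(G_j+Y)^{-1}$, the CPA condition $\overline{t_j}=0$ is Eq.~\eqref{eq:cpa}. For any force pattern with zero conditional mean,
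\begin{equation}
\chi=\frac1v\,\overline{\mathbf f_j^TR_0\mathbf f_j+t_j\,\mathbf b_j^T\mathbf b_j},\qquad
\mathbf b_j=B_jR_0\mathbf f_j .
\end{equation}
The first term is the factorized closure. The second is the entire correlation correction.

For $\mathbf f_j=\xi_j\mathbf a_j$, the position-dependent phases cancel in $\mathbf b_j$. Both $R_0$ and $\Delta q$ are even in $\mathbf k$, whereas the strain is odd, so $\mathbf b_j=0$. Averaging the first term over directions gives Eq.~\eqref{eq:chiq}.

For the piezoelectric force, $\mathbf b_j=\sqrt v\,\lambda\mathbf h_j$. Therefore $\chi_h=\overline{w(G_j)(\lambda+\lambda^2t_j)}$, which is the last term of Eq.~\eqref{eq:main}.

A local torque or dilatational force dipole also has $\mathbf b_j=0$. An isotropic operator cannot connect its angular momentum, $1$ or $0$, to the angular momentum $2$ of a shear. Such couplings add only factorized terms.

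\section{Scaling limit}
\label{app:scaling}

\paragraph*{(i) Closed equation for $Y$.}
Put $\kappa_T=-i\omega\sqrt{\rho/G}/\kD$ and $\kappa_L=-i\omega\sqrt{\rho/M}/\kD$. Let $F_T$ and $F_L$ be the corresponding values of
\begin{equation}
F(\kappa)=\int_0^1\frac{3t^2dt}{t^2+\kappa^2}=3-3\kappa\left(\frac\pi2-\arctan\kappa\right).
\end{equation}
The last expression supplies the analytic continuation to $|\kappa|<1$. Define
\begin{equation}
\begin{aligned}
\phi(Y)&=\int\frac{P_1(\gamma)\,d\gamma}{\gamma+Y},\\
\psi(Y)&=\int\frac{\gamma\,dP}{\gamma+Y}=p-pY\phi(Y).
\end{aligned}
\end{equation}
Equation~\eqref{eq:cpa} is equivalent to $\psi=G\lambda$ together with $G=Y\psi/(1-\psi)$. Inserting Eq.~\eqref{eq:lambda} gives
\begin{equation}
\delta p=pY\phi(Y)+\frac{2p_cG}{3M}(1-\kappa_L^2F_L)-p_c\kappa_T^2F_T .
\label{eq:closed}
\end{equation}

\paragraph*{(ii) Limit and choice of branch.}
Since $P_1$ is Lipschitz, dominated convergence gives
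\begin{equation}
\phi(Y)=P_1(0)\ln(G_m/Y)+\text{const}+o(1)
\end{equation}
as $Y\to0$ with $\operatorname{Re}Y>0$. If $P_1(0)=0$, the constant is positive.

Set $Y=Y_*f$, with $f$ in a compact subset of the right half-plane and $x$ bounded. Then, uniformly,
\begin{equation}
\begin{gathered}
\frac{b(Y)}{b(Y_*)}\to1,\qquad \frac{rG}Y\to1,\\
\kappa_T^2\simeq-\frac{x^2\delta p}{6p_cf}\to0,\qquad \kappa_L\to0 .
\end{gathered}
\end{equation}
After division by $\delta p/2$, Eq.~\eqref{eq:closed} converges uniformly to
\begin{equation}
2=f+x^2/f .
\end{equation}

The root $1+\sqrt{1-x^2}$ is simple and has real part at least $1$ throughout the closed first quadrant of $x$, with the point $x=1$ excluded. On compact subsets of this region, Rouch\'e's theorem gives exactly one nearby root of Eq.~\eqref{eq:closed}. That root is analytic in $x$ and converges to Eq.~\eqref{eq:f}. For imaginary $x$ it is real and positive, by conjugation symmetry.

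It remains to check that the positive solution at $\omega=is$ is unique, since its continuation defines the physical branch. Both maps $G\mapsto1/\lambda-G$ and $Y\mapsto[\int dP/(\gamma+Y)]^{-1}-Y$ have the form
\begin{equation}
X\mapsto J_1^{-1}-X,\qquad J_n=\int\frac{d\nu(t)}{(X+t)^n}.
\end{equation}
Here $\nu$ is a positive measure on $[0,\infty)$, of mass $3\eta\le1$ for the first map and $1$ for the second. The Cauchy--Schwarz inequalities $J_1^2\le J_2$ and $J_2^2\le J_1J_3$ make each map nondecreasing and concave. Their composition $\Phi(G)$ is concave, with $\Phi(0)>0$. Hence $\Phi(G)/G$ is strictly decreasing, and there is only one positive fixed point.

\paragraph*{(iii) Density of states.}
The VDOS is
\begin{equation}
g=\frac{2\rho\omega}{3\pi\kD^2}\Imag\left(\frac{2F_T}G+\frac{F_L}M\right).
\label{eq:gcpa}
\end{equation}
Using $4G/(3M)=1-K/M$, the imaginary part of $\psi=G\lambda$ at real $\omega$ becomes
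\begin{multline}
\frac{3\pi\eta}2\,\omega g=-\Imag Y\int\frac{\gamma\,dP}{|\gamma+Y|^2}\\
+\eta K\Imag\frac{1-\kappa_L^2F_L}M .
\end{multline}

The integral equals $p\phi(Y_*)[1+o(1)]$, by the same Lipschitz estimate as in (ii). The relation $G=Y\psi/(1-\psi)$ gives $\Imag G=(\Imag Y/r)[1+o(1)]$. The right-hand side is therefore
\begin{equation}
-b(Y_*)\Imag Y\,[1+o(1)]+O(\omega^3),
\label{eq:rhs}
\end{equation}
where $\omega^3=O(\delta p^3)$.

For $x>1$, the first term is of order $\delta p$. For $0<x<1$, we expand $F_T$ to first order in $\kappa_T$ in Eq.~\eqref{eq:gcpa} and compare with Eq.~\eqref{eq:rhs}. This gives
\begin{equation}
-\frac{\Imag Y}{Y_*}\left(1-\frac{x^2}{f^2}\right)\simeq\frac{\pi x^2|\kappa_T|}{2f}.
\end{equation}
Since $x<f$, the first term of Eq.~\eqref{eq:rhs} is then positive and of order $\delta p^{3/2}$. The $O(\omega^3)$ term is negligible in both ranges, and
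\begin{equation}
g=g_p\,\frac{-\Imag Y}{xY_*}\,[1+o(1)].
\label{eq:gY}
\end{equation}
For $x>1$ this is Eq.~\eqref{eq:vdos}.

\paragraph*{(iv) Dielectric function and coupling.}
Applying the estimate for $\phi$ to the density $m$ gives Eq.~\eqref{eq:log}. For any $\mu$,
\begin{equation}
\chi_h''=-\Imag Y\int\frac{d\mu}{|\gamma+Y|^2}.
\end{equation}
Dividing $\omega\chi_h''$ by Eq.~\eqref{eq:gY} gives Eq.~\eqref{eq:kernel}.

Under condition~\eqref{eq:soft}, the integral is $m(0)|\arg Y|/|\Imag Y|$, which tends to $m(0)/Y$ for real $Y$. The remainder is $O[\ln(G_m/Y_*)]$, negligible beside $1/Y_*$. Using $x^2/f=1-\sqrt{1-x^2}$ for $x<1$, we obtain Eq.~\eqref{eq:linear}.

For $x>1$, $\mathcal C=\theta/(\sin\theta\cos\theta)$, and
\begin{equation}
\frac{d\mathcal C}{dx}=\frac{\sin\theta\cos\theta-\theta\cos2\theta}{\sin^3\theta}.
\end{equation}
The numerator and denominator vanish at $\theta=0$. The ratio of their derivatives, $4\theta/(3\sin\theta)$, is increasing. The slope therefore increases from $4/3$ at $\theta=0$ to $\pi/2$ at $\theta=\pi/2$.

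Finally, for $x>1$ the phase of $G$ stays away from zero. The factor $k^2/(k^2-\rho\omega^2/G)$ is then bounded and tends to $1$. Dominated convergence in Eq.~\eqref{eq:chiq} gives Eq.~\eqref{eq:Q}, because the longitudinal part remains bounded.

\section{Proof of the exact bounds}
\label{app:bounds}

At $\omega=is$, all eigenvalues $y$ are positive. Define $\mathcal L=\langle\ln(1+G_m/y)\rangle_y$. Equation~\eqref{eq:exact} and the inequality $\gamma+y\ge\gamma$ give
\begin{equation}
|\chi_h(is)-m(0)\mathcal L|\le D .
\label{eq:Ldef}
\end{equation}
We will also use $\rho s^2\,\overline{\Tr R}=3N_kI(s)$.

\paragraph*{(i) Lower bound.}
We have $\overline{\Tr HR}=3N_k(1-I)$. Since $H\ge H_K$, the operator $H_K^{1/2}RH_K^{1/2}$ has norm at most $1$. Its rank is at most $N_k$, so $\Tr H_KR\le N_k$.

Subtract this from $\Tr HR$, insert Eq.~\eqref{eq:woodbury}, and divide by $5N_c$. The result is
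\begin{equation}
p\left\langle\int\frac{\gamma P_1(\gamma)\,d\gamma}{\gamma+y}\right\rangle_y\ge2\eta-3\eta I .
\end{equation}
Because $\gamma\le G_m$, it follows that
\begin{equation}
p\left\langle\frac y{G_m+y}\right\rangle_y\le\delta p+3\eta I .
\end{equation}
Jensen's inequality for $-\ln$ now gives $\mathcal L\ge\ln[p/(\delta p+3\eta I)]$.

\paragraph*{(ii) Upper bound.}
Keep only the cells with $G_j=0$ in $\Tr(RS)=\sum_j\operatorname{tr}(G_j+Y_j)^{-1}$. Since $S\le4\kD^2/3$,
\begin{equation}
(1-p)\langle y^{-1}\rangle_y\le\frac{\overline{\Tr RS}}{5N_c}\le\frac{4\eta\kD^2I}{\rho s^2}.
\end{equation}
Concavity of the logarithm gives $\mathcal L\le\ln(1+G_m\langle y^{-1}\rangle_y)$. Together with (i) and Eq.~\eqref{eq:Ldef}, this proves Eq.~\eqref{eq:sandwich}.

\paragraph*{(iii) Real frequencies.}
Under Eq.~\eqref{eq:hyp} and for $s\le\Omega$, the bounds on $\mathcal L$ imply
\begin{equation}
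-\ln\frac{(1+3\eta)a}p\le\mathcal L-\ln\frac\Omega s\le\ln\!\left(1+\frac{4\eta a}{1-p}\right).
\end{equation}
This interval has length $W$. Hence $\chi_h(i\omega_1)-\chi_h(i\omega_2)$ differs from $m(0)\ln(\omega_2/\omega_1)$ by at most $m(0)W+2D$.

The dispersion relation $\chi_h(is)=(2/\pi)\int_0^\infty\omega\chi_h''\,d\omega/(\omega^2+s^2)$ can be rewritten as
\begin{multline}
\frac\pi2\chi_h(is)-\int_s^\infty\chi_h''\frac{d\omega}\omega\\
=\int_0^s\frac{\omega\chi_h''\,d\omega}{\omega^2+s^2}-\int_s^\infty\frac{s^2\chi_h''\,d\omega}{\omega(\omega^2+s^2)} .
\end{multline}
By Eq.~\eqref{eq:ceiling}, each integral on the right lies between $0$ and $(\pi/2)m_{\max}\ln2$. Subtracting this identity at $s=\omega_2$ from the one at $s=\omega_1$ proves Eq.~\eqref{eq:plateau}.

\section{Linear coupling in a three-dimensional lattice}
\label{app:lattice}

Take a simple cubic lattice with unit masses and unit central springs between nearest neighbors. Each row is an independent chain, with on-site Green function $i/(\omega\sqrt{4-\omega^2})$ and VDOS $g=2/(\pi\sqrt{4-\omega^2})$.

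Occupy each $[110]$ face diagonal independently with probability $p$. Give each occupied diagonal a stiffness uniform on $[0,G_m]$ and an effective charge $\pm h$ of random sign. The derivation of Eq.~\eqref{eq:exact} applies with a scalar cavity stiffness and $m=ph^2/G_m$.

As $p\to0$, any fixed neighborhood of a given diagonal is free of other diagonals with probability tending to one. The stiffness operators are uniformly bounded, so for $\Imag\omega^2>0$ the local resolvent converges to that of the undecorated lattice.

The extension of a diagonal involves four displacement components, each with squared coefficient $1/2$. They belong to four different chains. Thus $y^{-1}$ tends to twice the chain Green function, and
\begin{equation}
\frac{\chi_h}m\to\ln\!\left(1+\frac{iG_m}{\tilde\omega}\right),\qquad \tilde\omega=\omega\sqrt{1-\omega^2/4}.
\end{equation}
Convergence off the real axis implies convergence of the spectra at any fixed resolution. The limiting coupling is
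\begin{equation}
n'C_{\rm IR}\propto\tilde\omega\arctan\frac{G_m}{\tilde\omega}=\frac\pi2\,\omega\,[1+O(\omega)],
\end{equation}
and the low-frequency loss is again $\pi m/2$.

\end{document}
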